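\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{crl}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rk}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}

\title{Universal Parities From One Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In~\cite{IMN} Ilyutko, Manturov and Nikonov proved that every parity
on a free knot, with coefficients in any abelian group, factors
through the Gaussian parity. We give a short proof of this theorem.
It consists in writing down the relation for one auxiliary triangle
and then performing one third Reidemeister move on a word of six
letters.

The same triangle yields the companion theorem of~\cite{IMN}: for
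curves and for knots in a fixed surface the homological parity is
universal.
\end{abstract}

\tableofcontents

\section{Introduction}

In~\cite{Man}, Manturov introduced {\em parities}, i.e.\ labellings
of crossings that respect the Reidemeister moves. The basic example
is the Gaussian parity. In~\cite{IMN} the labels were allowed to lie
in an arbitrary abelian group, and it was shown that for free knots
this gives nothing new: the Gaussian parity is universal. The proof
there uses three inductions, one for polygons in a chord diagram, one
for even chords and one for odd chords.

Later Nikonov classified the more general parity
functors~\cite{NFun} and worked with {\em potentials}, the parities
of auxiliary crossings created by a second Reidemeister
move~\cite{NInt,NTwo}. The argument closest to ours is his proof of
the analogous theorem for free two-dimensional knots~\cite{NTwo}. It
shows in turn that all parities have order at most two, that
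potentials are symmetric and additive, that the parity of a double
line is a potential, and that the potential has a constant jump at
double lines. The jumps are then summed along a path.

The goal of the present paper is a shorter proof of the theorem on
free knots. We borrow the potentials, and the idea of following them
along the diagram, from Nikonov. Our simplification is to take them
all from one base point and to put the crossing under study into a
triangle with two of them. This one relation determines the parity on
a diagram up to signs, so neither polygons nor any preliminary
properties of potentials are needed. One explicit move then removes
the signs.

The next two sections fix the definitions. The main theorem is proved
in Section~\ref{sub:free}, directly from the axioms. In
Section~\ref{sub:surf}, which is independent of it, we apply the same
triangle to curves and knots in a surface.

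\section{Basic definitions}

\subsection{Free knots and words}

A {\em diagram} of a free knot is a framed 4-graph with one unicursal
component or, equivalently, a chord diagram. Its {\em crossings} are
the chords. Reading the ends of chords along the core circle from a
base point, we get a {\em word} $w_1\dots w_{2n}$ in which each letter
occurs twice. The diagram determines the word up to cyclic shifts,
reversal and renaming of letters. By a {\em block} we mean two
cyclically adjacent letters.

\begin{definition}
The {\em Reidemeister moves} on words are the following.
\begin{enumerate}
\item Insert or delete a block $aa$.
\item Insert or delete a {\em bigon}, i.e.\ two disjoint blocks $ab$
and $ab$, or $ab$ and $ba$.
\item Reverse each block of a {\em triangle}, i.e.\ of three disjoint
blocks formed by the pairs $\{a,b\}$, $\{b,c\}$, $\{c,a\}$, each pair
being written in either order.
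\end{enumerate}
A {\em free knot} is a class of diagrams modulo these moves.
\end{definition}

\subsection{Curves and knots in a surface}\label{sub:gp}

Let $S$ be a connected closed surface. We also consider free homotopy
classes of closed curves in $S$ and knots in $S\times[0,1]$. Their
diagrams are generic curves in $S$, with over- and undercrossings
specified in the second case.

We shall use the usual general position principle. A smooth homotopy
of curves, or isotopy of knots, joining two diagrams can be perturbed
to a sequence of isotopies of diagrams and Reidemeister moves. A
crossing whose two branches intersect transversally throughout the
deformation survives all these moves.

\section{The definition of the parity}

Let $\K$ be a knot of any of the three kinds above and let $A$ be an
abelian group.

\begin{definition}[\cite{IMN}]
A {\em parity} on $\K$ with coefficients in $A$ assigns an element
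$p(v)\in A$ to each crossing $v$ of each diagram of $\K$ so that
\begin{enumerate}
\item a crossing which survives an isotopy (isomorphism) of diagrams
or a Reidemeister move keeps its value;
\item $p(a)+p(b)=0$ if a second move deletes $a$ and $b$;
\item $p(a)+p(b)+p(c)=0$ if a third move can be applied to $a,b,c$.
\end{enumerate}
\end{definition}

The first axiom allows us to keep the name of a crossing during a
move and to omit the diagram from the notation. We recall the two
standard examples~\cite{Man,IMN}.

The {\em Gaussian parity} $gp(v)\in\Z_2$ is the number of chords linked
with $v$, taken modulo $2$. Accordingly, $v$ is called {\em even} or
{\em odd}. If $v=w_i=w_j$, $i\ne j$, then
$$
gp(v)=i+j+1 \pmod 2.
$$
The axioms follow from this formula. Indeed, a move changes $i+j$ by
an even number, and the two positions in a block have an odd sum.

For a diagram in $S$, a crossing $v$ cuts the curve into two closed
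{\em halves}. The {\em homological parity}
$hp(v)\in H_1(S,\Z_2)/[\K]$ is the class of either half. The first
axiom holds because moves take place in discs. For the other two, add
the boundary of the bigon or triangle to the halves at its vertices.
The resulting $\Z_2$-cycle turns at no crossing, so it is zero or the
whole curve.

\section{The universal parity}

\begin{definition}[\cite{IMN}]
A parity $p_u$ with coefficients in $A_u$ is {\em universal} if every
parity $p$ on $\K$, with coefficients in any $A$, equals
$\rho\circ p_u$ on all diagrams for exactly one homomorphism
$\rho\colon A_u\to A$.
\end{definition}

\subsection{Free knots}\label{sub:free}

\begin{theorem}[{\cite[Theorem 4.1]{IMN}}]\label{thm:free}
For every free knot $\K$ the Gaussian parity is universal.
\end{theorem}

Fix a parity $p$ on $\K$. We deduce the theorem from
Lemmas~\ref{lem:tri} and~\ref{lem:sign}.

\begin{lemma}\label{lem:tri}
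For each word $w_1\dots w_{2n}$ of $\K$ there is $z\in A$ such that
$p(w_i)=0$ if the chord $w_i$ is even, and $p(w_i)=(-1)^iz$ if it is
odd.
\end{lemma}

\begin{proof}
For $0\le k\le 2n$ let $\alpha_k$ and $\beta_k$ be the values
$p(a)=-p(b)$ in the words
$$
ab\;w_1\dots w_k\;ba\;w_{k+1}\dots w_{2n}
\qquad\text{and}\qquad
ab\;w_1\dots w_k\;ab\;w_{k+1}\dots w_{2n},
$$
respectively. Let $v=w_i=w_j$, where $i\ne j$ are taken in either
order. Insert two bigons into the given word: write $ab\,cd$ at its
beginning and replace
$$
w_i\ \text{ by }\ ab\,w_i\ \text{ or }\ w_i\,ba,
\qquad\qquad
w_j\ \text{ by }\ dc\,w_j\ \text{ or }\ w_j\,cd.
$$
Deleting $c,d$, we see that $-p(b)$ is $\beta_{i-1}$ or $\alpha_i$,
according to the first choice. Deleting $a,b$ instead, we see that
$p(c)$ is $\alpha_{j-1}$ or $\beta_j$, according to the second. For
all choices $b,c,v$ form a triangle, so $p(v)=-p(b)-p(c)$. Hence
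$$
p(v)=\alpha_i-\alpha_{j-1}=\beta_{i-1}-\alpha_{j-1}=\alpha_i-\beta_j .
$$
Thus $\alpha_i=\beta_{i-1}$ and $\beta_j=\alpha_{j-1}$. Every position
can serve both as $i$ and as $j$, so
$\alpha_{k+1}=\beta_k=\alpha_{k-1}$ for $0<k<2n$. In other words,
$\alpha_k$ depends only on $k$ modulo $2$. Therefore
$p(v)=\alpha_i-\alpha_{j-1}$ is zero if $v$ is even, and is
$(-1)^i(\alpha_0-\alpha_1)$ if $v$ is odd.
\end{proof}

\begin{lemma}\label{lem:sign}
All odd chords of a diagram have the same value $x$, and $2x=0$.
\end{lemma}

\begin{proof}
Let $W$ be a word of the diagram. Append a bigon $cdcd$, insert $ee$,
and perform the third move
$$
W\;ce\;ed\;cd\ \longrightarrow\ W\;ec\;de\;dc .
$$
The chord $c$ is odd in both words. It passes from odd to even
positions, while the letters of $W$ stay in place. So for any odd
chord $v$ of $W$, Lemma~\ref{lem:tri} gives $p(v)=p(c)$ in one of the
two words and $p(v)=-p(c)$ in the other.
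\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Insert a bigon $cdcd$ at some point of a diagram $K$ and put
$x_K=p(c)$. The chord $c$ is odd, so the lemmas give $2x_K=0$ and
$p(v)=gp(v)\,x_K$ for all chords $v$ of $K$. The element $x_K$ does
not depend on the point: make two such insertions at once and apply
Lemma~\ref{lem:sign}. It is unchanged by a Reidemeister move, since
the point can be chosen away from the move. So $x_K=x$ is the same for
all diagrams of $\K$, and $\rho(1)=x$ defines the required
homomorphism $\Z_2\to A$. It is unique because $gp(c)=1$.
\end{proof}

\subsection{Curves and knots in a surface}\label{sub:surf}

\begin{theorem}[{\cite[Theorems 4.4 and 4.5]{IMN}}]\label{thm:surf}
Let $\K$ be a homotopy class of curves in $S$ or a knot in
$S\times[0,1]$. Then the homological parity on $\K$ is universal.
\end{theorem}

\begin{rk}
The proof below treats both cases together and needs neither a cell
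decomposition of $S$ nor a study of alternating triangles. The
principle that a crossing is governed by the homotopy class of its
half is due to Nikonov~\cite{NTribes}. We do not use his results.
\end{rk}

Fix a parity $p$ on $\K$. A {\em base} of a diagram $K$ consists of an
orientation of $K$, a small disc $D$ meeting $K$ in a simple arc, and
a short crossing-free arc $\lambda_0$ of $K$ starting at the point $o$
where $K$ leaves $D$. Put $S^\circ=S\setminus\operatorname{int}D$, and
let $K^\circ$ be the part of $K$ running from the end of $\lambda_0$
back to $D$.

We shall replace $\lambda_0$ by generic paths $\lambda$ homotopic to
it in $S^\circ$ with fixed ends. In the case of knots we let the knot
climb over $D$ and then descend strictly along $\lambda$, staying above
$K^\circ$. Then every homotopy of $\lambda$ in $S^\circ$ lifts to an
isotopy of the knot. So in both cases we get a diagram of $\K$ in
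which, by Section~\ref{sub:gp}, the crossings of $K$ keep their
values.

\begin{lemma}\label{lem:corner}
Let $\lambda$ cross $K^\circ$ at a point $y$, and let $\gamma$ be the
part of $\lambda$ from $o$ to this crossing. The value of $p$ at this
crossing depends only on $y$ and the homotopy class of $\gamma$ in
$S^\circ$. Denote it by $f(y,\gamma)$. It is unchanged when $y$ slides
along an edge, dragging the end of $\gamma$.

If $y,y'$ lie close to a crossing $v$ of $K$ on non-opposite
half-edges, and $\gamma$ is any path in $S^\circ$ from $o$ to $v$
(with its end moved to $y$ or $y'$), then
\begin{equation}\label{eq:corner}
p(v)=f(y,\gamma)+f(y',\gamma),\qquad 2p(v)=0.
\end{equation}
\end{lemma}

\begin{proof}
The class of $\gamma$ determines the class of the rest of $\lambda$.
So two paths $\lambda$ with the same data, which arrive at $y$ from the
same side of $K^\circ$, are joined by a homotopy keeping this crossing
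transverse. They therefore give the same value. The same reasoning
applies to sliding $y$. Arriving from the other side changes the sign
of the value, since a path which crosses an edge and returns at once
forms a bigon.

Now let $\lambda$ follow $\gamma$, cut the corner at $v$ by crossing
the half-edges at $y$ and $y'$, and go back. The two new crossings
$b,c$ form a triangle with $v$. The third move applies to it, as
$\lambda$ passes over both other sides. Hence $p(v)+p(b)+p(c)=0$.
Cutting the corner in the opposite direction changes both sides of
arrival and gives $p(v)-p(b)-p(c)=0$. So $2p(v)=0$. This holds for
every crossing of every diagram of $\K$. Thus the side of arrival is
immaterial, and \eqref{eq:corner} follows.
\end{proof}

\begin{lemma}\label{lem:hom}
For each diagram $K$ with a base there is a homomorphism
$\rho\colon H_1(S,\Z_2)\to A$ such that $p(v)=\rho([K_v])$, where
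$K_v$ is the half at $v$ missing the base. This equality holds in $K$
and in every diagram obtained from $K$ by moves away from the base.
\end{lemma}

\begin{proof}
Let $\kappa_y$ be the path along $K$ from $o$ to $y\in K^\circ$, and
let $g\in\pi_1(S^\circ,o)$. The element $f(y,g\kappa_y)$ is constant
along edges. It is also unchanged when $y$ passes through a crossing:
apply \eqref{eq:corner} to the positions just before and just after
it, with the same $y'$. So it depends only on $g$; call it $G(g)$.
Moves away from the base do not change $G$, because we can take $y$
next to $\lambda_0$ and let $\lambda$ avoid the disc of the move.

Let $\kappa$ and $\kappa'$ be the paths along $K$ from $o$ to the first
and the second passage through a crossing $v$. The loop
$h_v=\kappa'\kappa^{-1}$ is freely homotopic to $K_v$. For
$\gamma=g\kappa'=gh_v\kappa$, formula \eqref{eq:corner} reads
$$
p(v)=G(gh_v)-G(g)\qquad\text{for all }g,
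$$
signs being irrelevant. Every $h\in\pi_1(S^\circ,o)$ becomes some $h_v$
after moves away from the base: push a thin finger out of $K^\circ$
near $\lambda_0$, lead it along $h$ over the diagram, and let its tip
cross $K^\circ$ just before its root. Therefore $G(gh)-G(g)$ never
depends on $g$. This means that $\rho=G-G(1)$ is a homomorphism, and
$\rho(h_v)=p(v)$. Its values have order at most $2$, so it factors
through $H_1(S^\circ,\Z_2)=H_1(S,\Z_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
Take two disjoint bases of $K$. A finger avoiding both of them realises
any given class of $H_1(S,\Z_2)$ as a half missing both. So the two
bases give the same $\rho$. Comparing any two bases with a third one,
we see that $\rho$ does not depend on the base. A base can be chosen
away from any Reidemeister move and is carried along by an isotopy, so
$\rho$ does not depend on the diagram either.

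A base can be put on either half of a crossing $v$. Hence $\rho$ takes
the value $p(v)$ on both halves and vanishes on their sum $[\K]$. Thus
$\rho$ descends to $H_1(S,\Z_2)/[\K]$, and $p=\rho\circ hp$. It is
unique because every class is realised by a half.
\end{proof}

Taking $S=S^2$, we recover one more result of~\cite{IMN}.

\begin{crl}
A classical knot carries no non-zero parity.
\end{crl}

\end{document}
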